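\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\p}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ar}{area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{T\'oth's diminishing process in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Start from the unit ball of $\R^d$, and repeatedly intersect the current body with the unit ball centred at a uniform random point of it. This is the diminishing process of B.~T\'oth. We determine its speed in every dimension $d\ge3$: almost surely, for large $n$, the Hausdorff distance from the limit after $n$ steps lies between two constant multiples of $(\log n/n)^{2/(d+1)}$. We also describe the limit. It is a body of constant width whose boundary consists, up to a null set, of infinitely many pieces of unit spheres centred at its vertices.
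\end{abstract}

\section{Introduction}

B\'alint T\'oth proposed the following random construction. Take a convex body $K_0\subset\R^d$ containing the origin $p_0$. Given $K_n$, choose $p_{n+1}$ uniformly in $K_n$, and let $K_{n+1}=K_n\cap(p_{n+1}+K_0)$. The bodies shrink to a random convex body $K_\infty$. One would like to know how fast they shrink, and what $K_\infty$ looks like. T\'oth asked this for the disc, and in this paper $K_0$ is the Euclidean unit ball. The process is then the random greedy construction of a maximal set of diameter $1$.

Ambrus, Kevei and V\'igh \cite{AKV} solved the problem for a segment, where the error has order $1/n$ and the centre of the limit follows the arcsine law. Kevei and V\'igh \cite{KV} found the order $1/n$ for the cube, $n^{-1/d}$ for the regular simplex, and $n^{-1/2}$ for regular polygons with an odd number of vertices. In each of these cases $K_n$ is described by a bounded number of parameters, and the error is compared with minima of independent random variables. For the ball the number of parameters grows with $n$. We know of no published result on this case, apart from the folklore fact that the limit has constant width.

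Intersections of unit balls and their duality have been studied extensively, see \cite{AF,Bav,BLNP}, and \cite{FKV} for a model with independent points. For ordinary polarity, a reciprocal relation between the volumes of dual caps was found by Arya, Arya, da Fonseca and Mount \cite{AAFM}. We prove and use an analogue of that relation for unit balls. B\'ar\'any and Schneider \cite{BS} showed that a typical body of constant width $1$, in the sense of Baire category, has all curvatures equal to $1$ at almost every boundary point. Their proof uses bodies that are spherical on one part of the boundary.

We answer both questions for the ball in all dimensions $d\geq3$. Section \ref{sect:caps} contains the deterministic geometry. In Section \ref{sect:speed} we state Theorem \ref{thm:speed}, according to which, almost surely,
\[
d_H(K_n,K_\infty)\asymp \diam K_n-1\asymp\Big(\frac{\log n}{n}\Big)^{2/(d+1)},
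\]
and we prove the upper estimate. The same order appears when a smooth body is approximated by the convex hull of independent points \cite{Ba}. Here, however, the limit is built by the sample itself and is far from smooth. In fact, along almost every ray the process stops after finitely many steps. The main work is therefore the lower estimate, proved in Section \ref{sect:lower}, where we must find the exceptional places at which the process is slow. In Section \ref{sect:limit} we prove Theorem \ref{thm:limit}: almost all of the boundary of $K_\infty$ consists of open pieces of the unit spheres about the points $p_j$. Nevertheless, at least half of all directions are normals neither of these pieces nor at vertices (Corollary \ref{cor:normals}).

\section{Caps}\label{sect:caps}

Throughout, $d\ge3$, $m=d-1$ and $\kappa=2/(d+1)$. We write $B(x,r)$ for a closed ball, $B(x)=B(x,1)$ and $S(x)=\partial B(x)$. The $m$-dimensional measure is denoted by $\ar$. Unless stated otherwise, the positive constants $c,C$ and those implied by $\lesssim$ and $\asymp$ depend only on $d$. We often use John's theorem: a convex body in $\R^m$ contains an ellipsoid whose $m$-fold dilate about its centre covers the body. It implies $\ar(\Sigma-\Sigma)\lesssim\ar\Sigma$ for convex $\Sigma$, and $\ar D\cdot\ar D^\circ\asymp1$ for an origin-symmetric convex body $D$ and its polar $D^\circ$.

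A \emph{state} is a set $K=\bigcap_i B(p_i)$, where the finitely many points $p_i$ have mutual distances at most $1$. By Jung's theorem it contains a ball $B(o,0.29)$. Its \emph{core} $K^*=\{x: K\subset B(x)\}$ contains the $p_i$ and lies in $K$. For $z\in K$ put
\[
Y(z)=K\setminus B(z),\qquad V(z)=\vol Y(z),\qquad e(z)=\max_{q\in K}\,(|z-q|-1)_+ .
\]
We call $Y(z)$ the \emph{cap} of $z$. It lies on the side of $K$ opposite to $z$, and the next point removes $z$ exactly when it falls in $Y(z)$. A \emph{chord} is a pair $\{z,q\}\subset K$ whose \emph{excess} $|z-q|-1$ is positive. A \emph{later} state is obtained by adding centres; then the core grows, while $Y$, $V$ and $e$ decrease. Let $G=\diam K-1$. The state is \emph{thin} if $G\le\eps_d$, where $\eps_d\le1/100$ is a sufficiently small constant. In this section $K$ is thin.

The function $\varphi(x,y)=(1-|x-y|^2)/2$ satisfies
\begin{equation}\label{eq:four}
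\varphi(x,y)+\varphi(x',y')-\varphi(x,y')-\varphi(x',y)=\ip{x-x'}{y-y'} .
\end{equation}

Caps are not convex, but they become convex in suitable coordinates. Fix a point $p$ and a unit vector $u$, the \emph{axis}. Write a point of the half-space $\ip{x-p}{u}>0$ as $x=p+(u+\xi)/\gamma$ with $\xi\in u^\perp$, and put
\[
T(x)=(\xi,f),\qquad f=\gamma\,\varphi(x,p).
\]
Then $\gamma=f+\sqrt{1+f^2+|\xi|^2}$, so $T$ is a diffeomorphism onto $u^\perp\times\R$. For every $\delta\in\R^d$,
\[
\gamma\,\varphi(x,p+\delta)=f+\ip{u+\xi}{\delta}-\tfrac12|\delta|^2\big(f+\sqrt{1+f^2+|\xi|^2}\big)
\]
is concave in $(\xi,f)$. Hence \emph{every intersection of unit balls has a convex image under $T$}. The sphere $S(p)$ corresponds to $f=0$, and rays from $p$ become vertical lines.

For $p\in K\setminus K^*$ we only use axes with $p+u\in K$. Then the points $x\in K$ with $|x-p|\ge0.9$ have $|\xi|\le3$, and there $T$ and its inverse have bounded derivatives. The \emph{base} of $Y(p)$ is $\Omega(p)=\{w:|w|=1,\ p+w\in K\}$. In coordinates it is the convex set $\Sigma=\{\xi:T^{-1}(\xi,0)\in K\}$, and $\ar\Sigma\asymp\ar\Omega(p)$.

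The next two lemmas are elementary, and are proved in the Appendix.

\begin{lemma}\label{lem:basic}
\begin{itemize}
\item[(i)] If $u$ is an outer unit normal of $K$ at $x$, then $x-u\in K^*$.
\item[(ii)] Let $p\in K$, let $z$ belong to $K$ or to a later state, and let $|z-p|\ge0.95$ and $w=(z-p)/|z-p|$. If $4e(z)\le r\le0.05$, with $e$ computed in that state, then $z-rw$ lies in its core.
\item[(iii)] If $x_0\in K^*$, $x\in K$ and $0\le\lambda\le1$, then $V(x_0+\lambda(x-x_0))\lesssim\lambda V(x)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:chart}
Let $p\in K\setminus K^*$.
\begin{itemize}
\item[(i)] $V(p)\asymp e(p)\ar\Sigma$. A fixed fraction of $Y(p)$ is at distance at least $1+e(p)/4$ from $p$. The part of $Y(p)$ over a subset of $\Sigma$ of relative measure $\lambda$ has relative volume $O(\lambda)$. The closure of $Y(p)$ contains $K\cap S(p)$.
\item[(ii)] If $x\in\R^d$, and $B(x)$ contains $K\cap S(p)$ but not $Y(p)$, then $x\in K$ and $Y(x)\subset Y(p)$.
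\item[(iii)] Let $\xi_0+J\subset\Sigma$, where $J$ is an origin-symmetric ellipsoid, and let $u'$ be the direction of $u+\xi_0$. The cone spanned by $u+\xi_0+J$ contains $u'+E$, for an origin-symmetric ellipsoid $E\subset u'^\perp$ with $\ar E\gtrsim\ar J$.
\item[(iv)] There are an axis $u$ and an origin-symmetric ellipsoid $E$ with $2E\subset\Sigma\subset CE$, such that for every $\xi\in2E$ the ray from $p$ in direction $u+\xi$ contains a point of $K$ at distance $1+c\,e(p)$ from $p$.
\end{itemize}
\end{lemma}

A point that is surrounded by points of the core has a small cap. The precise statement is the following.

\begin{lemma}\label{lem:polar}
Let $y\in\R^d$, $|u|=1$, and let $X$ be a set of points $x$ with $1-g\le|x-y|\le1$ and $\ip{x-y}{u}\ge1/4$. Suppose that the convex cone spanned by $X-y$ contains $u+E$, where $E\subset u^\perp$ is an origin-symmetric ellipsoid. Then
\[
\vol\{q\in B(y,1.1):X\subset B(q),\ y+u\notin B(q)\}\lesssim g^d/\ar E .
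\]
\end{lemma}

\begin{proof}
Put $\delta=q-y$. From $\varphi(x,q)\ge0$ and $\varphi(x,y)\le g$ we get $\ip{x-y}{\delta}\ge|\delta|^2/2-g$ for $x\in X$. For $\zeta\in E$, the vector $u+\zeta$ is a positive combination of such vectors $x-y$, with total weight between $1$ and $4$. So $\ip{u+\zeta}{\delta}\ge|\delta|^2/2-4g$. Also $\ip{u}{\delta}<|\delta|^2/2$, because $y+u\notin B(q)$. Therefore the projection of $\delta$ to $u^\perp$ lies in $4gE^\circ$, and $0<|\delta|^2/2-\ip u\delta\le4g$. As $\ip u\delta<0.61$, the last condition confines $\ip u\delta$ to an interval of length $O(g)$ once the projection is given.
\end{proof}

The central geometric fact is that the caps at the two ends of a chord cannot both be small.

\begin{lemma}\label{lem:mahler}
Let $z,p\in K$ and $z=p+(1+\eps)u$, with $|u|=1$ and $\eps>0$. Let $\Sigma$ be the base of $Y(p)$ for the axis $u$, and put $D=\conv(\Sigma\cup-\Sigma)$ and $L=\max_{\xi\in\Sigma}|\xi|$.
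\begin{itemize}
\item[(i)] $\Sigma$ contains a ball of radius $c\eps$ about $0$, and also a ball of radius $c\sqrt\eps L$. Moreover $V(p)\gtrsim\eps^{d/2}L^m$.
\item[(ii)] For a small constant $c_1$, the cap $Y(z)$ contains every $q=p+\xi'+\beta u$ with $\xi'\in c_1\eps D^\circ$, $\beta\le1/2$ and $\eps/4\le\varphi(p+u,q)\le3\eps/4$.
\item[(iii)] $V(z)\gtrsim\eps^d/\ar\Sigma$, and $V(z)V(p)\gtrsim\eps^{d+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\delta_i=p_i-p$, so that $|\delta_i|\le1$. A unit vector $w$ lies in $\Omega(p)$ if and only if $\ip w{\delta_i}\ge|\delta_i|^2/2$ for all $i$. Since $z\in K$,
\[
\ip u{\delta_i}\ge\frac{\eps+|\delta_i|^2/2}{1+\eps}\ge\frac{|\delta_i|^2}2+\frac\eps4,
\]
which gives the first ball. Let $w\in\Omega(p)$ make the largest angle $\vartheta\asymp L$ with $u$, and let $\bar w=(u+w)/|u+w|$. Then
\[
\ip{\bar w}{\delta_i}\ge\frac{|\delta_i|^2/2+\eps/8}{\cos(\vartheta/2)}
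\ge\frac{|\delta_i|^2}2+\frac\eps8+\frac{\vartheta^2|\delta_i|^2}{16}
\ge\frac{|\delta_i|^2}2+c\sqrt\eps L|\delta_i| ,
\]
which gives the second ball. As $\Sigma$ is convex and has diameter at least $L$, we get $\ar\Sigma\gtrsim L(\sqrt\eps L)^{m-1}$. Now use Lemma \ref{lem:chart}(i).

(ii) Put $\delta=q-p$ and $\psi=\varphi(p+u,q)=\beta-|\delta|^2/2$. Then $0<\beta\le\eps+|\xi'|^2$. By (i), $|\xi'|\lesssim c_1$ and $L|\xi'|\lesssim c_1\sqrt\eps$. Write $w\in\Omega(p)$ as $w=\xi+(1-\alpha)u$. Here $\xi\in\Sigma$ and $0\le\alpha\le\min(2/3,L^2/2)$. Hence
\[
\varphi(p+w,q)=\ip\xi{\xi'}+(1-\alpha)\psi-\alpha|\delta|^2/2
\ge-c_1\eps+\eps/12-C(c_1^2\eps+\eps^2)\ge0,
\]
if $c_1$ and $\eps_d$ are small. Also $\varphi(z,q)\le-\eps+\psi+\eps\beta<0$. Thus $B(q)$ contains $K\cap S(p)$ but not $z$, and $q\in K$ by Lemma \ref{lem:chart}(ii).

(iii) The set in (ii) has volume $\asymp\eps^d\ar D^\circ\gtrsim\eps^d/\ar\Sigma$, while $V(p)\gtrsim\eps\ar\Sigma$.
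\end{proof}

The reverse inequality fails for some chords, but it holds for most of them in the following form.

\begin{lemma}\label{lem:santalo}
Let $z\in K\setminus K^*$, $g=\sup_{q\in Y(z)}e(q)$ and $0<\lambda<1$. For all $q\in Y(z)$ outside a set of volume $O(\lambda V(z))$ we have $V(q)V(z)\lesssim\lambda^{-m}g^{d+1}$.
\end{lemma}

\begin{proof}
Note that $e(z)\le g$. Let $\Sigma$ be the base of $Y(z)$, and $\xi_1+J$ its John ellipsoid. By Lemma \ref{lem:chart}(i) it suffices to treat the points $q$ over some $\xi_0\in\xi_1+(1-\lambda)(\Sigma-\xi_1)$. For these, $\xi_0+\lambda J\subset\Sigma$. Let $w=(q-z)/|q-z|$ and $y=q-w$, so that $y\in K$ and $|y-z|\le g$. The set $X=z+(1-4g)\Omega(z)$ lies in $K^*$, by Lemma \ref{lem:basic}(ii), and its points are at distance between $1-5g$ and $1$ from $y$. The cone spanned by $X-y$ contains $w$, and hence $\Omega(z)$. By Lemma \ref{lem:chart}(iii) it contains $w+E$ with $\ar E\gtrsim\lambda^m\ar\Sigma$. Lemma \ref{lem:polar} gives $V(q)\lesssim g^d/(\lambda^m\ar\Sigma)$. Finally, $V(z)\lesssim g\ar\Sigma$.
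\end{proof}

For $p$, $u$ and $E$ as in Lemma \ref{lem:chart}(iv), and $\xi\in 2E$, define the ray
\[
\Gamma_\xi=\big\{p+r(u+\xi)/|u+\xi|:r\ge0.95\big\}.
\]
By Lemma \ref{lem:basic}(ii) it starts in $K^*$, and $\Gamma_\xi\cap(K\setminus K^*)$ has length at most $4G$. The last lemma of this section says that on most of these rays a large value of $V$ forces a large value of $e$. Its final step uses Minty's parametrization of monotone sets \cite{Mi}.

\begin{lemma}\label{lem:average}
Let $K'$ be $K$ or a later state, with functions $V'$ and $e'$. Let $M\ge G$ and $0<h\le M$. Then
\[
\int_E\sup\{V'(z):z\in\Gamma_\xi\cap K',\ e'(z)\le h\}\,d\xi\lesssim h^{1/\kappa}M^{m/2}.
\]
\end{lemma}

\begin{proof}
For $\xi\in2E$ let $\Psi(\xi)$ be the least $f$ with $T^{-1}(\xi,f)\in K'^*$. This function is convex, and $|\Psi|\lesssim M$. Let $\xi\in E$, and let $z\in\Gamma_\xi\cap K'$ have $0<e'(z)\le h$. By Lemma \ref{lem:basic}(ii), $T(z)=(\xi,f)$ with $\Psi(\xi)-Ch\le f<\Psi(\xi)$.

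For $w\in\Omega'(z)$, the ball $B(z+w)$ contains $K'^*$ and has $z$ on its boundary. Its image under $T$ is convex, so the tangent hyperplane of the image at $T(z)$ has $T(K'^*)$ on one side. Except for a null set of $w$, this hyperplane is not vertical, and then its slope lies in
\[
Z(\xi)=\{y:\Psi(\xi')\ge\Psi(\xi)-Ch+\ip y{\xi'-\xi}\text{ for all }\xi'\in2E\}.
\]
The normal of the hyperplane is obtained from $w$ by a fixed linear map of bounded distortion. Hence $\ar\Omega'(z)\lesssim\ar Z(\xi)$, and $V'(z)\lesssim h\ar Z(\xi)$.

It remains to show $\int_E\ar Z(\xi)\,d\xi\lesssim(hM)^{m/2}$. After a linear change of $\xi$ and a rescaling of $\Psi$, we may assume that $E$ is the unit ball and $M=1$. The sets $Z(\xi)$ are then uniformly bounded. If $y\in Z(\xi)$ and $y'\in Z(\xi')$, then $\ip{\xi-\xi'}{y-y'}\ge-2Ch$. So $\xi+y=\xi'+y'$ implies $|\xi-\xi'|^2\le2Ch$. Integrating first with $\xi+y$ fixed gives the bound $O(h^{m/2})$.
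\end{proof}

\section{The speed of the process}\label{sect:speed}

It is convenient to work in continuous time. Take a Poisson process of unit intensity on $B(0)\times(0,\infty)$, with filtration $(\F_s)$. Start from $K(0)=B(0)$. A point $q$ arriving at time $s$ is accepted if it lies in the current state, which is then intersected with $B(q)$. The successive states have the law of $(K_n)$. Points are accepted at rate $\vol K(s)\asymp1$, so almost surely the number accepted by time $s$ is $\asymp s$ for large $s$. We write $Y_s$, $V_s$, $e_s$ and $G(s)$ for the quantities of $K(s)$. A point $z\in K(s)$ is removed at rate $V_s(z)$.

\begin{lemma}\label{lem:void}
For $s>0$ and $0<v<1$,
\[
\p\{V_s(z)>v\text{ for some }z\in K(s)\}\lesssim v^{-d}\exp(-sv/2).
\]
\end{lemma}

\begin{proof}
For fixed $z$, the process $\mathbf 1\{z\in K(s)\}\exp\int_0^sV_r(z)\,dr$ has mean at most $1$. Since $V_r(z)$ decreases in $r$, we get $\p\{z\in K(s),\ V_s(z)>v/2\}\le\exp(-sv/2)$. The function $V_s$ is $C$-Lipschitz, and $K(s)$ is convex and contains a ball of radius $0.29$. So there is a fixed grid of $O(v^{-d})$ points such that every $z\in K(s)$ is within $v/(2C)$ of a grid point in $K(s)$. Sum over the grid.
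\end{proof}

\begin{theorem}\label{thm:speed}
Let $K_0$ be the unit ball of $\R^d$, $d\ge3$. There are constants $0<c_d<C_d<\infty$ such that almost surely, for all large $n$,
\[
c_d\Big(\frac{\log n}n\Big)^{2/(d+1)}\le d_H(K_n,K_\infty)\le C_d\Big(\frac{\log n}n\Big)^{2/(d+1)},
\]
where $d_H$ is the Hausdorff distance. The same bounds hold for $\diam K_n-1$.
\end{theorem}

\begin{proof}[Proof of the upper estimate]
A state that is not thin has a cap of volume at least $c$, by convexity and the inscribed ball. In a thin state, Lemma \ref{lem:mahler}(iii) applied to a diameter gives a cap of volume $\gtrsim G^{1/\kappa}$. So, by Lemma \ref{lem:void}, for $0<x<1$,
\[
\p\{G(s)>x\}\lesssim x^{-d/\kappa}\exp(-csx^{1/\kappa}).
\]
The Borel--Cantelli lemma along $s=2^k$ and monotonicity give $G(s)\lesssim(\log s/s)^\kappa$ for large $s$, almost surely.

By Lemma \ref{lem:basic}(i) every width of a thin state is at least $1$. Hence $K_\infty$ has constant width $1$. Since $K(s)^*\subset K_\infty\subset K(s)$, Lemma \ref{lem:basic}(ii) gives, for thin states,
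\[
G(s)/2\le d_H(K(s),K_\infty)\le4G(s).
\]
This proves the upper estimate, and reduces the lower estimate to one for $G$.
\end{proof}

\section{The lower estimate}\label{sect:lower}

The proof has two parts. First we show that, somewhat before time $t$, there are polynomially many separated chords whose excess is nearly $t^{-\kappa}$. Then we show that each of them, independently and with not too small a probability, produces a chord that survives until time $t$.

We choose $\tau>0$ small in terms of $d$, then $\theta>0$ small in terms of $\tau$, and then $\eta>0$ small in terms of $\theta$. Constants in exponents depend only on $d$. The constants in the probability bounds $O(\cdot)$ may also depend on $\tau,\theta,\eta$, and $t$ is large. Put $s_0=t^\tau$. By Lemma \ref{lem:void} at dyadic times, with probability $1-O(t^{-1})$,
\begin{equation}\label{eq:regular}
K(s)\text{ is thin and }\ \max V_s\le t^\eta/s\qquad\text{for all }s\in[s_0,t].
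\end{equation}
We stop all procedures below if \eqref{eq:regular} fails, and use it without further comment. By Lemma \ref{lem:mahler}, it implies $G(s)\lesssim(t^\eta/s)^\kappa$ and, for $a\ge\eta$,
\begin{equation}\label{eq:local}
e_s(z)\ge t^{-a}s^{-\kappa}\quad\Longrightarrow\quad\diam Y_s(z)\lesssim t^{Ca}s^{-1/d^2}.
\end{equation}
Indeed, $L^m\lesssim t^{Ca}s^{-1/(d+1)}$ in Lemma \ref{lem:mahler}(i), and $\diam Y_s(z)\lesssim L+G(s)$.

Two chords are \emph{$r$-close} if their endpoints can be matched so that matched points are within distance $r$. Put
\[
\rho=t^{-\tau/(2d^2)},\qquad\ell(s)=(t^\theta s)^{-\kappa},\qquad v(s)=t^{-3\theta/2}/s .
\]
Then $G(s)\le\rho$. By \eqref{eq:local}, two chords with a common endpoint $z$ are $\rho$-close whenever $e_s(z)\ge t^{-2\theta}s^{-\kappa}$. At time $s$, we call a chord \emph{long} if its excess is at least $\ell(s)$. We call a point $z$ \emph{high} if $e_s(z)\ge\ell(s)$, and \emph{active} if $V_s(z)\ge v(s)$.

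\subsection{Following a ray}

Fix a deterministic time $s^*\in[s_0,t]$.

\begin{lemma}\label{lem:ray}
Let $\sigma\in[s_0,s^*]$ be a stopping time and $p\in K(\sigma)$ an $\F_\sigma$-measurable point. Suppose that $\eps=e_\sigma(p)$ satisfies, for some $a\ge\theta$,
\[
\eps\ge t^{-a}\sigma^{-\kappa},\qquad\eps^{1/\kappa}\ge t^{-9\theta/8}/s^*,\qquad V_\sigma(p)\le t^{\theta/4}\eps^{1/\kappa}.
\]
Take $E$ from Lemma \ref{lem:chart}(iv), choose $\xi$ uniformly in $E$ using independent randomness, and let $\Gamma=\Gamma_\xi$. Then, with conditional probability $1-O(t^{-4\eta})$, one of the following happens:
\begin{itemize}
\item[(a)] at a stopping time in $[\sigma,s^*]$, the cap of some point of $\Gamma$ contains a high point;
\item[(b)] $\Gamma$ contains a point $z\in K(s^*)$ with $e_{s^*}(z)\ge t^{-Ca}(s^*)^{-\kappa}$.
\end{itemize}
\end{lemma}

Here the filtration is enlarged by $\xi$ after time $\sigma$.

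\begin{proof}
We first find an active point on $\Gamma$. Let $z\in\Gamma\cap K(\sigma)$ have $|z-p|=1+c\eps$. While $z$ and $p$ both survive, Lemma \ref{lem:mahler}(iii) gives $V_s(z)\gtrsim t^{-\theta/4}\eps^{1/\kappa}$. So if both survive until $\sigma_1=\max(\sigma,t^{-9\theta/8}\eps^{-1/\kappa})\le s^*$, then $z$ is active at that time. The point $p$ is removed before $\sigma_1$ with probability at most $t^{-7\theta/8}$. The point $z$ is removed before becoming active with probability at most $\int_{s_0}^tv(s)\,ds\le t^{-\theta}$. Apart from these events, $\Gamma$ has an active point at a stopping time $s_1\le s^*$.

We now proceed in rounds $[s_k,s_{k+1}]$, where $s_{k+1}=t^{\theta/4}s_k$, the last round being cut off at $s^*$. Suppose that $\Gamma$ has an active point at time $s_k$. Since $V$ is continuous and vanishes at the starting point of $\Gamma$, we can choose $z\in\Gamma$ with $V_{s_k}(z)=v(s_k)$. If $Y_{s_k}(z)$ contains a high point, we stop with (a). Otherwise apply Lemma \ref{lem:santalo} with $\lambda=t^{-4\eta}$. All but a fraction $O(\lambda)$ of the points $q\in Y_{s_k}(z)$ satisfy
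\[
V_{s_k}(q)\lesssim t^{C\eta}\,\ell(s_k)^{d+1}/v(s_k)=t^{C\eta-\theta/2}/s_k .
\]
Each such $q$ is removed during the round with probability $O(t^{C\eta-\theta/4})$. Thus the expected fraction of $Y_{s_k}(z)$ lost in the round is $O(\lambda)$. The point $z$ itself is removed with probability at most $t^{-\theta}$. So with probability $1-O(\lambda)$, it survives and keeps $V(z)\ge v(s_k)/2$ throughout the round. In particular it is active at time $s_{k+1}$.

There are at most $4/\theta$ rounds. Hence, with probability $1-O(t^{-4\eta})$, either (a) occurs or $\Gamma$ contains a point $z\in K(s^*)$ with $V_{s^*}(z)\ge v(s^*)/2$.

Finally, put $M=(t^{2\eta}/\sigma)^\kappa\ge G(\sigma)$. Lemma \ref{lem:mahler}(iii) and \eqref{eq:regular} give $\ar E\gtrsim\eps^d\sigma t^{-\eta}$. Since $\kappa d=1+\kappa m/2$, it follows that $M^{m/2}/\ar E\le t^{C'a}$ for a constant $C'$. Given $\F_\sigma$, the state $K(s^*)$ is independent of $\xi$. Apply Lemma \ref{lem:average} to it, with $h^{1/\kappa}=t^{-C'a-2\theta}/s^*$. By Markov's inequality, the probability that $\Gamma$ contains a point with $e_{s^*}\le h$ and $V_{s^*}\ge v(s^*)/2$ is $O(t^{-\theta/2})$. This gives (b).
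\end{proof}

\subsection{Persistence of long chords}

\begin{lemma}\label{lem:persist}
Suppose that a long chord is given at a stopping time in $[s_0,s^*]$. With conditional probability $1-O(t^{-\eta})$, the state $K(s^*)$ has a chord of excess at least $t^{-C\theta}(s^*)^{-\kappa}$ that is $t^{4\eta}\rho$-close to it.
\end{lemma}

\begin{proof}
Put $\lambda=t^{-3\eta}$. We alternate between two phases, until time $s^*$.

\emph{Phase 1} starts with a long chord, of direction $u$, say. Let $x$ and $y$ be the points of the current state that are extreme in the directions $u$ and $-u$. Replacing one endpoint at a time, we see that $\{x,y\}$ is $2\rho$-close to the given chord, and $\ip{x-y}u\ge1+\ell$. We wait until $x$ or $y$ is removed. As $\ell$ decreases, the chord remains long meanwhile.

By Lemma \ref{lem:basic}(i), the points $x_0=y+u$ and $y_0=x-u$ are in the core. Put $x_1=x_0+\lambda(x-x_0)$ and $y_1=y_0+\lambda(y-y_0)$. The ending of the phase is \emph{bad} if $x_1$ or $y_1$ is removed. By Lemma \ref{lem:basic}(iii), bad endings occur at rate $O(\lambda t^\eta/s)$, while endings occur at rate at most $2t^\eta/s$. One point cannot remove both $x$ and $y$, because $Y(x)\subset B(y,\rho)$ and $Y(y)\subset B(x,\rho)$. So after an ending that is not bad, at time $s$, either $\{x_1,y\}$ or $\{x,y_1\}$ survives. This is a chord of excess at least $\lambda\ell(s)$, and it is $\rho$-close to $\{x,y\}$.

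\emph{Phase 2} starts with this chord, which we call $\{x',y'\}$. If $Y(y')$ contains a high point, then that point belongs to a long chord $2\rho$-close to $\{x',y'\}$, and we return to Phase 1. Otherwise there is a point $p\in\{y'\}\cup Y(y')$ with
\[
e(p)\ge\lambda\ell(s)/4,\qquad V(p)\lesssim\ell(s)^{1/\kappa}.
\]
Indeed, if $V(y')\le\ell(s)^{1/\kappa}$, take $p=y'$. If not, combine Lemma \ref{lem:chart}(i) with Lemma \ref{lem:santalo}, the parameter of the latter being a small constant. Now Lemma \ref{lem:ray} applies to $p$, with $a=\theta$.

We check that the ray $\Gamma$ keeps us in the same place. Let $z^+$ be the outer endpoint of $\Gamma\cap K(s)$. The chord $\{z^+,p\}$ has excess $\gtrsim\lambda\ell(s)$, and is $O(\rho)$-close to $\{x',y'\}$. Let $\{z,q\}$ be a chord at this or any later time, with $z\in\Gamma$. Since $z$ lies between $z^+$ and a point of the core, we have $q\in Y_s(z^+)$ and $|z-z^+|\le4G(s)$. So $\{z,q\}$ is also $O(\rho)$-close to $\{x',y'\}$. In case (a) of Lemma \ref{lem:ray} we therefore obtain a long chord $O(\rho)$-close to $\{x',y'\}$, and return to Phase 1. In case (b) we have reached time $s^*$ with a chord of the required excess.

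Integrating the rates, the expected total number of endings of Phase 1 is at most $2t^\eta\log t$, and the expected number of bad ones is $O(t^{-2\eta}\log t)$. The expected number of failures of Lemma \ref{lem:ray} is then $O(t^{-3\eta}\log t)$. So with probability $1-O(t^{-\eta})$ nothing goes wrong, and there are at most $t^{3\eta}$ endings. Each phase moves the chord by $O(\rho)$, and the lemma follows.
\end{proof}

\subsection{Many chords}

Put $\rho_1=t^{-1/(4d^2)}$. A family of chords is \emph{separated} if no two of them are $\rho_1$-close. Suppose that each chord of a family has a marked endpoint, and that the marked points are more than $2\rho_1$ apart. Then each chord is $\rho_1$-close to at most one other, so half of them form a separated family.

\begin{lemma}\label{lem:many}
There is a constant $C_2\ge1$ with the following property. Let $t^{1/2}\le t_2\le t_1\le t$ be deterministic. With probability $1-O(t^{-\eta})$, at least one of the following holds:
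\begin{itemize}
\item[(A)] $K(t_1)$ has $t^{\tau/(4d^2)}$ separated chords of excess at least $t^{-C_2\theta}t_1^{-\kappa}$;
\item[(B)] $K(t_2)$ has $t^{1/(4d^2)}$ separated chords of excess at least $t^{-C_2\tau}t_2^{-\kappa}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $K=K(s_0)$ and $b=s_0^{-3}$. Counting pairs of Poisson points, we see that with probability $1-O(1/s_0)$ all distances between the centres $p_i$ of $K$ lie in $[b,1-b]$. Assume this. Then $B(p_i,b)\subset K$, so every $y\in K^*$ is within $1-b$ of each $p_i$. Therefore $B(y,b)\subset K$ for all $y\in K^*$.

Let $B(o,0.29)\subset K$. We claim that every hyperplane $H$ within distance $0.1$ of $o$ contains a point of $\partial K$ lying on two of the spheres $S(p_i)$. Since $d\ge3$, the set $H\cap\partial K$ is connected. If the claim failed, this set would lie on a single sphere, and $H\cap K=H\cap B(p_i)$ for some $i$. But $|p_i-o|\le0.71$, so $H\cap B(p_i)$ has diameter at least $2\sqrt{1-0.81^2}>1.1$, a contradiction. Using parallel hyperplanes, we choose $\asymp t^{\tau/(3d^2)}$ such points $z_j$, with mutual distances at least $t^{-\tau/(3d^2)}$.

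Fix one of them, say $z\in S(p_1)\cap S(p_2)$. Let $\bar p=(p_1+p_2)/2$, and write $z=\bar p+ru$ with $|u|=1$. Then $u$ is an outer normal at $z$, so $z-u\in K^*$. Put $h=b^{2d+4}$ and $p=z-(1+h)u$. Then $p\in K$ and $e(p)=h$. Every $x\in K$ satisfies
\[
|x-\bar p|^2+|\ip{x-\bar p}{p_1-p_2}|\le r^2 .
\]
We have $p=\bar p-ku$, where $k=1+h-r\ge b^2/8$. So $|x-p|>1$ implies
\[
(r^2-|x-\bar p|^2)+2k(r-\ip{x-\bar p}u)<3h,
\]
and both terms on the left are nonnegative. It follows that $Y(p)$ has width $O(h/b)$ in the direction $p_1-p_2$, has width $O(h/b^2)$ in the perpendicular direction $u$, and lies within $O(\sqrt h/b)$ of $z$. Hence
\[
V(p)\lesssim h^{(d+2)/2}b^{-d-1}=b\,h^{1/\kappa}.
\]
Thus Lemma \ref{lem:ray} applies to $p$, with $\sigma=s_0$, $s^*=t_2$ and $a=3(2d+4)\tau$. On each of the rays, the points outside the core are within $O(\rho)$ of $z$.

Let $\mathcal H_j$ be the event that, at some time in $[s_0,t_2]$, a long chord has an endpoint within $C\rho$ of $z_j$. For large $C$, case (a) of Lemma \ref{lem:ray} implies $\mathcal H_j$, by \eqref{eq:local}. The event $\mathcal H_j$ does not involve $\xi$. So by Markov's inequality, with probability $1-O(t^{-4\eta})$, either $\mathcal H_j$ occurs or (b) holds for at least half of all $\xi\in E$. By Lemma \ref{lem:mahler}(i), $\ar E\gtrsim h^m$. In the second case we therefore find $\gtrsim(h/\rho_1)^m$ points, more than $2\rho_1$ apart, with $e_{t_2}\ge t^{-C\tau}t_2^{-\kappa}$. As $m\ge2$ and $\tau$ is small, this gives (B).

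On $\mathcal H_j$, apply Lemma \ref{lem:persist} with $s^*=t_1$, from the first time at which the long chord appears. It yields a chord of $K(t_1)$ of excess at least $t^{-C\theta}t_1^{-\kappa}$, with an endpoint within $2t^{4\eta}\rho=o(t^{-\tau/(3d^2)})$ of $z_j$. Thus, for each $j$, the probability that (B) fails and there is no such chord is $O(t^{-\eta})$. By Markov's inequality, with probability $1-O(t^{-\eta})$, either (B) holds or such chords exist for half of the indices $j$. The latter gives (A).
\end{proof}

\subsection{Protecting a chord}

Put $\eps_*=(\theta\log t/t)^\kappa$.

\begin{lemma}\label{lem:protect}
There are constants $C_1$ and $a_0>0$ with the following property. Let $\theta\le a\le a_0$ and $s=t^{1-C_1a}$. If $K(s)$ has $N$ separated chords of excess at least $t^{-a}s^{-\kappa}$, then
\[
\p\{G(t)<\eps_*\mid\F_s\}\le\exp(-Nt^{-Ca}).
\]
\end{lemma}

\begin{proof}
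Consider one of the chords, and let $p$ be one of its endpoints. All caps below are taken in $K=K(s)$.

\emph{Two boxes.} Take $u$ and $E$ from Lemma \ref{lem:chart}(iv), and let $\eps=c\,e(p)$ with the constant $c$ appearing there. Put $y_0=p+\eps u/2$ and $x_0=y_0+u$. Describe points near $x_0$ and near $y_0$ by
\[
x=x_0+\xi-\alpha u,\quad f=\varphi(x,y_0);\qquad y=y_0-\xi'+\beta u,\quad f'=\varphi(x_0,y),
\]
where $\xi,\xi'\perp u$ and $\alpha,\beta\le1/2$. Then $|\alpha|\lesssim|\xi|^2+|f|$ and $|\beta|\lesssim|\xi'|^2+|f'|$. By \eqref{eq:four},
\begin{equation}\label{eq:slack}
\varphi(x,y)=f+f'-\ip\xi{\xi'}-\alpha\beta .
\end{equation}
Let $E'=\eps E^\circ$. For a small constant $c_2$, the state $K$ contains the boxes
\[
X=\{\xi\in c_2E,\ |f|\le c_2\eps\},\qquad X'=\{\xi'\in c_2E',\ |f'|\le c_2\eps\}.
\]
For $X$ this follows from Lemma \ref{lem:chart}(iv). For $X'$ it follows from Lemma \ref{lem:mahler}(ii), since $\varphi(p+u,y)=f'+(1-\beta)\eps/2-\eps^2/8$. By Lemma \ref{lem:mahler}(i), $E'$ is bounded, and $|\xi||\xi'|\lesssim\sqrt\eps$ for $\xi\in E$, $\xi'\in E'$.

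Both $\eps\ar E$ and $\eps\ar E'$ are $O(t^\eta/s)$ by \eqref{eq:regular}, and $\ar E\cdot\ar E'\asymp\eps^m$. So both areas are at least $t^{-Ca}s^{-\kappa m/2}$. Define $F=\mu E$ by $\ar F=\eps_*^{m/2}$, and put $F'=\eps_*F^\circ=\nu E'$. Then $\ar F'\asymp\eps_*^{m/2}$ and $\mu\nu=\eps_*/\eps$. If $C_1$ is large, then $\mu$ and $\nu$ tend to $0$ as $t\to\infty$.

\emph{Targets.} To each of the $2m$ endpoints $\xi_i$ of the principal axes of $F$ attach the \emph{target}
\[
\{x:\xi\in\xi_i+F/(4m),\ 3\eps_*\le f\le4\eps_*\}\subset X.
\]
Define $2m$ targets in $X'$ in the same way from $F'$. Each target has volume $\asymp\eps_*^{1/\kappa}$. Let $x^*=x_0+\eps_*u$ and $y^*=y_0-\eps_*u$. For points of the targets, and for $x^*$ and $y^*$, we have $|\ip\xi{\xi'}|\le4\eps_*$ and $|\xi|^2|\xi'|^2\lesssim\mu^2\nu^2\eps=o(\eps_*)$. Hence $\alpha\beta=o(\eps_*)$. By \eqref{eq:slack}, every point of a target is within distance $1$ of all the targets, and of $x^*$ and $y^*$.

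Choose one point in each of the $4m$ targets. Let $U$ be the union of the caps of these points and of $x^*$ and $y^*$. Then $U$ is disjoint from the targets, and $\vol U\lesssim t^\eta/s$. Let $U'$ be the set of points of $Y(x^*)\cup Y(y^*)$ that are within distance $1$ of all the chosen points. The $\xi$-coordinates of the points chosen in $X$ have convex hull containing $F/(2m)$. So Lemma \ref{lem:polar} applies with $y=x^*-u$, $g=6\eps_*$ and the ellipsoid $F/(2m)$. The same holds on the other side. Therefore
\[
\vol U'\le C\eps_*^{d-m/2}=C\theta\log t/t,
\]
where $C$ depends only on $d$.

Let $\Delta=st^{-\eta}$, and consider the following event. During $(s,s+\Delta]$ each target receives exactly one Poisson point, and the corresponding set $U$ receives none. During $(s+\Delta,t]$ the set $U'$ receives none. This event has probability at least
\[
c\,(\Delta\eps_*^{1/\kappa})^{4m}\,t^{-C\theta}\ge t^{-Ca}.
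\]
If it occurs, all $4m$ points are accepted, and $x^*$ and $y^*$ survive until time $t$. Thus $G(t)\ge2\eps_*$.

\emph{Independence.} The event depends only on the Poisson points in the union $R$ of the targets, the caps of their points, and the caps of $x^*$ and $y^*$. We claim that every point of $R$ is an endpoint of a chord of excess $\gtrsim\eps$ that is $o(\rho_1)$-close to the chord we started from. Let $x$ be $x^*$ or a point of a target in $X$. It forms such a chord with $y_0-c_2\eps u/2\in X'$, by \eqref{eq:local}, provided $a_0$ is small. Again by \eqref{eq:local}, every $q\in Y(x)$ is within $o(\rho_1)$ of $y_0$. So $q$ forms such a chord with $x+c_2\eps u/2\in X$. The other side is symmetric, and the claim follows.

If the sets $R$ of two of our chords met, \eqref{eq:local} at a common point would make the two chords $o(\rho_1)$-close. So these sets are disjoint, and the $N$ events are conditionally independent.
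\end{proof}

\begin{proof}[Proof of the lower estimate in Theorem \ref{thm:speed}]
Apply Lemma \ref{lem:many} with $t_1=t^{1-C_1C_2\theta}$ and $t_2=t^{1-C_1C_2\tau}$. In case (A) use Lemma \ref{lem:protect} with $a=C_2\theta$, and in case (B) with $a=C_2\tau$. The quantity $Nt^{-Ca}$ is at least $t^{\tau/(4d^2)-C\theta}$ in the first case, and at least $t^{1/(4d^2)-C\tau}$ in the second. Both exponents are positive, by the choice of the parameters. Hence
\[
\p\{G(t)<(\theta\log t/t)^\kappa\}=O(t^{-\eta}).
\]
The Borel--Cantelli lemma along $t=2^k$, monotonicity and the time change complete the proof.
\end{proof}

\section{On the limit body}\label{sect:limit}

We call $K_\infty\cap S(p_j)$ a \emph{face} of $K_\infty$ if it has positive area. A \emph{vertex} is a boundary point whose normal cone has nonempty interior.

\begin{theorem}\label{thm:limit}
Let $K_0$ be the unit ball of $\R^d$, $d\ge3$. Almost surely, $K_\infty$ has constant width $1$, and the relative interiors of its faces cover its boundary up to a set of area zero. There are infinitely many faces, and the centre $p_j$ of each face is a vertex. The support of the law of $K_\infty$ consists of all bodies of constant width $1$ that contain the origin.
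\end{theorem}

\begin{proof}
Constant width was proved in Section \ref{sect:speed}. Fix a point $o$ with rational coordinates, a ray $\Lambda$ from $o$, and $0<\delta<1/4$. In this proof constants may depend on $\delta$. Let $\mathcal E$ be the event that $K_\infty$ contains $B(o,1/4)$, and also contains a ball of radius $\delta$ whose boundary passes through the endpoint $z_\infty$ of $\Lambda\cap K_\infty$. We show that, almost surely on $\mathcal E$, the endpoint of $\Lambda\cap K(s)$ changes only finitely often.

Start at a time when $G$ is sufficiently small in terms of $\delta$. Call each change of the endpoint a \emph{cut}, and let $q_1,q_2,\ldots$ be the points causing the cuts. Let $K$ be the state just before the $k$th cut, $k\ge2$, and assume that $B(o,1/4)\subset K$. Let $z\in S(q_{k-1})$ be the endpoint of $\Lambda\cap K$, and $e=e(z)$. Given the past, $q_k$ is uniform in $Y(z)$. All of $K$ is within $0.76$ of $o$, so $z+5e(o-z)\in K^*$. Thus the endpoint will never move by more than $4e$ from $z$.

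On $\mathcal E$, let $B(z_\infty-\delta\nu,\delta)\subset K_\infty$, where $|\nu|=1$. For $q\in\{q_{k-1},q_k\}$ write $z_\infty-q=Rw$ with $|w|=1$; then $1-4e\le R\le1$. The small ball lies in $B(q)$, so
\[
(R-\delta)^2+\delta R|w-\nu|^2\le(1-\delta)^2,
\]
and $|w-\nu|\lesssim\sqrt e$. Hence there is a constant $\Theta$ such that on $\mathcal E$ every cut with $k\geq2$ satisfies
\begin{equation}\label{eq:tame}
|q_k-q_{k-1}|\le\Theta\sqrt e .
\end{equation}
It is therefore enough to prove that, with conditional probability at least $c$, the $k$th cut either violates \eqref{eq:tame} or is the last one. Let $\Theta'$ be a constant much larger than $\Theta$.

\emph{Case 1:} $\diam Y(z)>\Theta'\sqrt e$. The base of $Y(z)$ is convex and has diameter $\gtrsim\Theta'\sqrt e$. Only a fraction $O(\Theta/\Theta')$ of it lies within $O(\Theta\sqrt e)$ of a given point. By Lemma \ref{lem:chart}(i), \eqref{eq:tame} fails with probability at least $1/2$.

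\emph{Case 2:} $\diam Y(z)\le\Theta'\sqrt e$. Then $V(z)\lesssim e^{1/\kappa}$. With probability at least $c$, the point $q=q_k$ satisfies $|q-z|\ge1+e/4$. Assume this, and let $z'\in S(q)$ be the new endpoint. Use the coordinates $T$ centred at $q$ with axis $z'-q$. Put $r=c_3\sqrt e$, with a small constant $c_3$, and
\[
Q_j=\{x\in S(q):\xi\in[-r_j,r_j]^m\},\qquad r_j=(1+2^{-j})r,\qquad j\ge0.
\]
For $x\in Q_0$ let $x^+=q+(1+e/16)(x-q)$. For $y\in K\cap S(z)$, \eqref{eq:four} gives
\[
\varphi(x^+,y)=\varphi(x^+,q)-\varphi(z,q)+\ip{x^+-z}{y-q}\ge e/8-C(r+e)\Theta'\sqrt e\ge0 .
\]
Since $q\notin B(x^+)$, Lemma \ref{lem:chart}(ii) shows that $x^+\in K$ and $Y(x^+)\subset Y(z)$. So $Q_0$ lies in the new state. A later point that removes $x$ also removes $x^+$, so the new cap of each $x\in Q_0$ has volume $O(r^{d+1})$.

We now protect the sets $Q_j$ in stages. At the start of stage $j$, the set $Q_j$ lies in the current state. Let $b_j$ be the volume of the union of the caps of its $2^m$ corners at that time. Put $h_j=8^{-j}r^2$. To each corner attach a target. It consists of the points $x$ with $1-h_j\le|x-q|\le1$ whose coordinate $\xi\in[-r_j,r_j]^m$ is within $2^{-j}r/4$ of the corner in the maximum norm. The targets have volume $a_j\asymp h_j(2^{-j}r)^m$. By convexity, $Q_j$ and the targets lie in the state as long as the corners do. The stage succeeds if all targets receive a Poisson point before the union of the caps does. This has probability at least
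\[
\big(a_j/(a_j+b_j)\big)^{2^m}\ge\exp(-2^mb_j/a_j).
\]
After a success, the $\xi$-coordinates of the new points have a convex hull containing the $2^{-j}r/4$-neighbourhood of $[-r_{j+1},r_{j+1}]^m$. Lemma \ref{lem:polar}, with $y=q$, gives $b_{j+1}\lesssim h_j^d/(2^{-j}r)^m$. Thus $b_{j+1}/a_{j+1}\lesssim2^{-jm}$, and also $b_0/a_0\lesssim1$. So with probability at least $c$ all stages succeed. Each stage uses new Poisson points, so the stages then cover all future time, and $z'$ is never removed. This settles Case 2.

We have shown that, almost surely on $\mathcal E$, the point $z_\infty$ lies on some $S(p_j)$. The body $K_\infty$ contains a ball $B(o,1/4)$ with rational centre. By Aleksandrov's theorem (see \cite{Sch}), the boundary of a convex body is twice differentiable almost everywhere, and at such points it has an inner tangent ball. Fubini's theorem now shows that almost surely the sets $K_\infty\cap S(p_j)$ cover almost all of $\partial K_\infty$. They are spherically convex, so their relative boundaries have area zero.

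If there were finitely many faces, then, being closed, they would cover $\partial K_\infty$. We would have $K_\infty=K_n$ for some $n$, contrary to Theorem \ref{thm:speed}. If $x$ lies in the face centred at $p_j$, then $p_j\in K_\infty\subset B(x)$, so $p_j-x$ is an outer normal at $p_j$. Hence $p_j$ is a vertex.

Finally, let $W\ni0$ have constant width $1$, and let $\eps>0$. With positive probability the first finitely many points lie in $W$ and form an $\eps$-net of it. The support functions then satisfy $h_{K_\infty}\ge h_W-\eps$. As both bodies have constant width $1$, also $h_{K_\infty}\le h_W+\eps$.
\end{proof}

In particular, the bodies of constant width whose boundary is almost everywhere made of unit spherical pieces are dense among all bodies of constant width $1$. This may be compared with the Meissner polyhedra \cite{MR}, whose boundaries also contain pieces of spindles. In our bodies the remaining part of the boundary has area zero, but it is far from negligible in terms of normals.

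\begin{cor}\label{cor:normals}
Almost surely, a proportion at least $1-2^{2-d}\ge1/2$ of all directions are outer normals of $K_\infty$ at points that are neither vertices nor relatively interior points of faces.
\end{cor}

\begin{proof}
By Cauchy's formula and the isodiametric inequality, the surface area of $K_\infty$ is at most $2^{1-d}$ times that of the unit sphere. The normals of the open faces have total measure at most this surface area. If $N$ is the set of unit normals at a vertex $x$, then $x-N\subset\partial K_\infty$, by constant width. These spherical sets overlap only in null sets. So the normals at vertices also have total measure at most the surface area.
\end{proof}

\section{Concluding remarks}

The assumption $d\ge3$ enters through Lemma \ref{lem:many}, where the ridges of $K(s_0)$ supply many separated starting points. We make no claim here about the lower estimate in the plane.

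We have not determined whether $(n/\log n)^{2/(d+1)}(\diam K_n-1)$ converges. It would also be interesting to find the order of $\vol(K_n\setminus K_\infty)$, and the Hausdorff dimension of the part of $\partial K_\infty$ outside the open faces. We expect a new exponent to govern both. For other smooth symmetric bodies the coordinates $T$ are not available, and we do not know whether the speed is the same.

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) This is standard, see \cite{BLNP}. We have $u=\sum\gamma_i(x-p_i)$, summed over the spheres $S(p_i)$ through $x$, with $\gamma_i\ge0$ and $\sum\gamma_i\ge1$. For $x'\in K$ we have $\ip{x'-x}{x-p_i}\le-|x'-x|^2/2$. Hence $\ip{x'-x}u\le-|x'-x|^2/2$, that is, $x'\in B(x-u)$.

(ii) Let $q$ be a point of the state in question. If $|z-q|\le0.95$, then $|z-rw-q|\le1$. Otherwise the law of cosines and $\diam K\le1.01$ give $\ip w{z-q}\ge0.38$. Then $|z-rw-q|^2\le(1+e(z))^2-0.76r+r^2\le1$.

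(iii) Let $B(o,0.29)\subset K$, so that $K\subset B(o,0.72)$. Let $x\in K$, and let $q$ move outwards along a ray from $o$, inside $K$. Where $|q-x|\ge1$, we have $|q-o|\ge0.28$, and by the law of cosines $|q-x|$ increases at a rate between $0.3$ and $1$. If $q(\omega)$ is the boundary point of $K$ in direction $\omega$, integration in polar coordinates gives
\[
V(x)\asymp\int_{S(0)}\big(|q(\omega)-x|-1\big)_+\,d\omega .
\]
The right-hand side is convex in $x$ and vanishes on $K^*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:chart}]
(i) Since $p\in K$, the set $T(Y(p))$ lies in $\Sigma\times[-Ce(p),0)$. By convexity it contains the pyramid with base $\Sigma\times\{0\}$ and apex $T(z)$, apart from the base, where $z$ is a point of $K$ farthest from $p$. The height of this pyramid is $\asymp e(p)$. All assertions follow.

(ii) Any two points of $K\setminus B(x)$ subtend an acute angle at $x$, because $\diam K\le1.01$. So in suitable coordinates centred at $x$ this set is convex, and in particular it is connected. It misses $S(p)$ and contains a point outside $B(p)$, so it lies entirely outside $B(p)$. Hence $B(x)$ contains $K\cap B(p)$, which contains all the centres $p_i$. Thus $x\in K$ and $Y(x)\subset Y(p)$.

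(iii) Let $\pi$ be the orthogonal projection to $u'^\perp$. For $\zeta\in J$ we have $u+\xi_0+\zeta=\gamma u'+\pi\zeta$ with $0<\gamma\le4$. The cone contains $u'$ and $u'+\pi\zeta/\gamma$, so it contains $u'+\pi\zeta/4$. Take $E=\pi J/4$, and note that the Jacobian of $\pi$ on $u^\perp$ is $\ip u{u'}\ge1/4$.

(iv) First take the axis towards a farthest point, and let $\xi_1+J$ be the John ellipsoid of the base. Over $(\xi_1+J)/2\subset\Sigma/2$ the pyramid in (i) has at least half of its full height. Now pass to the axis corresponding to $\xi_1/2$, apply (iii), and halve the resulting ellipsoid. The new base is convex, contains $2E$, and has area $O(\ar E)$. Therefore it lies in $CE$.
\end{proof}

\end{document}
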